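\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ad}{ad}
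\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Simple factor dressing and trinoids]{Simple factor dressing and the classification of constant mean curvature trinoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the immersed constant mean curvature surfaces in $\R^3$ of genus zero with three Delaunay ends, without any embeddedness assumption. Each of them arises by finitely many simple factor dressings from a surface given by a hypergeometric equation, and we list all surfaces with prescribed ends. The Alexandrov embedded ones are exactly the hypergeometric surfaces with unduloid ends and one distinguished dressing of these. The classification rests on a result for arbitrary genus and number of ends: two constant mean curvature surfaces with Delaunay ends on a Riemann surface of negative Euler characteristic differ by finitely many simple factor dressings if and only if their families of flat connections have the same holonomy characters.
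\end{abstract}

\maketitle

\section{Introduction}

A constant mean curvature surface $f:M\to\R^3$ comes with a family $d_\lambda$, $\lambda\in\C_*$, of flat connections. A line bundle which is parallel for one member $d_\mu$ of this family gives a new constant mean curvature surface, a simple factor dressing of $f$. Burstall, Dorfmeister, Leschke and Quintino \cite{BDLQ} showed that, after passing to the parallel surface, this is the $\mu$--Darboux transformation, which for real $\mu$ is the classical one. Their theory is local, and in general the new surface lives on the universal cover. If however the line bundle is defined on $M$, then so is the new surface \cite{KSS,DK}. This leads to a global question: which surfaces of a given topological type are reached from each other in this way? We answer it for surfaces with Delaunay ends.

By a theorem of Korevaar, Kusner and Solomon \cite{KKS}, every properly embedded annular end is a Delaunay end. The first case beyond surfaces of cylinder type is that of \emph{trinoids}, the surfaces of genus zero with three Delaunay ends, and for these there are two separate theories. Gro\ss e-Brauckmann, Kusner and Sullivan \cite{GKS} classified the Alexandrov embedded trinoids, called triunduloids. There are one or two for each triple of necksizes which satisfies the spherical triangle inequalities. Their proof starts from Alexandrov reflection, which is not available for immersed surfaces. On the other hand, loop group methods produce immersed trinoids from a hypergeometric equation \cite{DW,SKKR,KRS}, and further ones by dressing \cite{KSS}. For small necksizes such constructions are known to give Alexandrov embedded surfaces \cite{Tra}. As far as we know, it has remained open whether they give all trinoids, or even all triunduloids.

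We show that they do (Theorem \ref{thm:trinoids}). A trinoid whose ends have weights $w_j$ and necksizes $n_j$ exists if and only if
\begin{equation}\label{eq:ineq}
n_1+n_2+n_3\le 2\pi,\qquad n_i\le n_j+n_k,\qquad |w_i|\le |w_j|+|w_k|
\end{equation}
for $\{i,j,k\}=\{1,2,3\}$. Both unduloid and nodoid ends are allowed. Every trinoid is obtained from the hypergeometric trinoid with the same weights by finitely many simple factor dressings. We also determine all trinoids with given weights. They are always infinite in number, and each is specified by local choices at finitely many points of an explicit discrete set of spectral parameters. Finally, we locate the triunduloids in this list (Theorem \ref{thm:triunduloids}). The hypergeometric trinoid with unduloid ends is always Alexandrov embedded. When there is a second triunduloid with the same necksizes, it is a single simple factor dressing of the first, with an explicit real parameter.

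These results follow from a statement for any genus and any number of ends (Theorem \ref{thm:main}). If $\chi(M)<0$, then the holonomy characters of $d_\lambda$ determine a surface with Delaunay ends up to finitely many simple factor dressings. For a trinoid these characters depend only on the weights. The model for this statement is Heller's work on compact surfaces in $S^3$ \cite{Hel1,Hel2}, which in turn uses Hitchin's observation \cite{Hit} that the $(0,1)$--part of $d_\lambda$ is regular at $\lambda=0$. For surfaces with ends one has to exclude infinitely many dressings with parameters tending to $\lambda=0$, where the parallel sections grow along the ends at unbounded exponential rates. We show that these rates cancel in a gauge between two surfaces, and can then use Fredholm theory at $\lambda=0$.

The sufficiency of \eqref{eq:ineq} is essentially contained in \cite{SKKR,KRS}. We include a proof along their lines, since we need its estimates for the triunduloids.

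\section{Flat connections and simple factor dressing}

We identify $\R^3$ with $\mathfrak{su}(2)$, so that $|X|^2=\det X$ and $[X,Y]=2X\times Y$. A \emph{constant mean curvature surface} is a conformal immersion $f:M\to\R^3$ of a connected Riemann surface with $f_{tt}+f_{ss}=2f_t\times f_s$ in conformal coordinates $z=t+is$, that is,
\begin{equation}\label{eq:cmc}
f_{z\bar z}=\tfrac1{2i}[f_z,f_{\bar z}]\,.
\end{equation}
Its Gauss map $N$ points in the direction of $f_t\times f_s$. Two such maps on $M$ are \emph{congruent} if they differ by an orientation preserving rigid motion. Equation \eqref{eq:cmc} says that the connections
\begin{equation}\label{eq:family}
d_\lambda=d+\alpha_\lambda\,,\qquad \alpha_\lambda=\frac{1-\lambda}{2i}\bigl(\lambda^{-1}\partial f+\bar\partial f\bigr)\,,\qquad \lambda\in\C_*\,,
\end{equation}
on the trivial $\C^2$ bundle are flat. This is the family of \cite{BDLQ} with $\lambda$ replaced by $\lambda^{-1}$. It is unitary for $|\lambda|=1$, and $d_1=d$. We fix a base point $p_0$ and write $H_\lambda:\pi_1(M,p_0)\to\SL(2,\C)$ for the holonomy. With
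\[
x=\tfrac14(\lambda+\lambda^{-1}-2)\,,\qquad y=\tfrac14(\lambda-\lambda^{-1})\,,\qquad y^2=x^2+x\,,
\]
we have
\begin{equation}\label{eq:alpha}
\alpha_\lambda(\partial_t)=iyf_t-xf_s\,,\qquad \alpha_\lambda(\partial_s)=xf_t+iyf_s\,.
\end{equation}
The function $x$ maps the unit circle onto $[-1,0]$. It maps the punctured disc $\D_*=\{0<|\lambda|<1\}$ biholomorphically onto $\C\setminus[-1,0]$.

Let $\mu\in\D_*$ and let $L$ be a $d_\mu$--parallel line subbundle over $M$, with orthogonal projection $\pi_L$. Put
\[
r_\lambda=\gamma_\lambda\pi_L+\pi_L^\perp\,,\qquad \gamma_\lambda=\frac{1-\bar\mu^{-1}}{1-\mu}\,\frac{\lambda-\mu}{\lambda-\bar\mu^{-1}}\,.
\]
By \cite[Sections 3 and 4]{BDLQ}, $r_\lambda\circ d_\lambda\circ r_\lambda^{-1}$ is the family \eqref{eq:family} of a constant mean curvature surface $\hat f$ with $\partial\hat f=r_0\,\partial f\,r_0^{-1}$. Differentiation at $\lambda=1$ gives, up to translation,
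\begin{equation}\label{eq:dress}
\hat f=f+\frac{1-|\mu|^2}{|1-\mu|^2}\,i(\pi_L-\pi_L^\perp)\,.
\end{equation}
Thus $\hat f$ is an immersion of $M$ itself. We call it a \emph{simple factor dressing} of $f$ with parameter $\mu$, and we always require $L$ to be defined on $M$. The parallel surface $\hat f+\hat N$ is a translate of a $\mu$--Darboux transform of $f$ \cite[Sections 5 and 6]{BDLQ}.

Given a second surface $\tilde f:M\to\R^3$, we denote by $V_\lambda$ the space of maps $g:M\to\C^{2\times2}$ with
\[
dg+\tilde\alpha_\lambda g-g\alpha_\lambda=0\,.
\]
Such a map has constant rank and constant determinant. Evaluation at $p_0$ identifies $V_\lambda$ with the space of intertwiners of the two holonomies. We will use the following version of Uhlenbeck's factorization of rational loops \cite{Uhl}.

\begin{lemma}\label{lem:factor}
Let $g_\lambda:M\to\C^{2\times2}$ depend holomorphically on $\lambda$ near the closed unit disc. Assume that $0\ne g_\lambda\in V_\lambda$ for $\lambda\ne0$, that $\det g_0\ne0$, and that $g_\lambda^*g_\lambda$ is a multiple of the identity for $|\lambda|=1$. Then $\tilde f$ is congruent to a surface obtained from $f$ by finitely many simple factor dressings, one for each zero of $\det g_\lambda$ in $\D_*$, counted with multiplicity.
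\end{lemma}

\begin{proof}
The assumptions show that $\det g_\lambda$ has no zero on the unit circle and finitely many in $\D_*$. If $\mu$ is one of them, then $L=\ker g_\mu$ is a $d_\mu$--parallel line bundle over $M$. The map $g_\lambda r_\lambda^{-1}$ is holomorphic at $\mu$ and satisfies the assumptions for the pair $\hat f,\tilde f$. Its determinant has one zero less.

If there are no zeros, then $u_\lambda=g_\lambda/\sqrt{\det g_\lambda}$ is holomorphic on the closed disc and has values in $\SU(2)$ on the circle. By reflection and Liouville's theorem it is independent of $\lambda$. Since $u\in V_1$, it is also constant on $M$, and $d\tilde f=u\,df\,u^{-1}$.
\end{proof}

\section{Delaunay ends}

We first compute the holonomy of a surface of revolution. Let $\zeta=t+is\in\C/2\pi i\Z$, let $\sigma$ be a unit vector, and put $R_s=\exp(s\sigma/2)$. Assume that $f(t+is)=R_sf(t)R_s^{-1}$. Then $f(t)$ stays in a half plane through the axis $\R\sigma$. Denote by $\rho$ the distance from the axis and by $h=\langle f,\sigma\rangle$ the height. Conformality and \eqref{eq:cmc} give
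\begin{equation}\label{eq:delaunay}
h'=\rho^2+\frac w4\,,\qquad \rho''=\rho(1-2h')\,,\qquad \rho'^2+h'^2=\rho^2
\end{equation}
with a constant $w\le1$, the \emph{weight}. For $w=0$ we get a sphere. For $w\neq0$ we get a \emph{Delaunay surface}, which is an unduloid if $w>0$ and a nodoid if $w<0$. It is determined by $w$ up to congruence and translation of $\zeta$, and $df$ is periodic in $t$. Its \emph{necksize} is
\[
n=2\pi\min\rho=\pi\,|1-\sqrt{1-w}|\,.
\]
In the rotating frame $R_s$ the connection $d_\lambda$ is independent of $s$. By \eqref{eq:alpha} its $s$--component is
\[
D_\lambda(t)=\tfrac12\sigma+xf_t+iyf_s\,,\qquad \det D_\lambda=\frac{a^2}4\,,\qquad a=\sqrt{1+wx}\,.
\]
Flatness shows that $D_\lambda$ is parallel in the direction of $t$. The holonomy around the cylinder is $-\exp(-2\pi D_\lambda)$. Its trace is $-2\cos\pi a$, and as a function of $\lambda$ this determines $w$.

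From now on $M=\bar M\setminus\{p_1,\dots,p_k\}$ with a compact Riemann surface $\bar M$. Let $z=e^{-\zeta}$ be a coordinate centred at a puncture. We say that $f$ has a \emph{Delaunay end} of weight $w$ at this puncture if there are $\eps>0$ and a Delaunay surface $f^0(\zeta)$ of weight $w$ such that $f-f^0$ and all its derivatives are $O(e^{-\eps t})$. This does not depend on the coordinate. The value of $\eps$ may decrease from line to line.

\begin{rem}\label{rem:KKS}
An end which is an exponentially decaying normal graph over half of a Delaunay surface is a Delaunay end. Indeed, its Beltrami coefficient in the coordinate $z$ of that surface is $O(|z|^\eps)$, with first derivatives $O(|z|^{\eps-1})$, and so is H\"older continuous at $z=0$. Hence there is a conformal coordinate $z(1+O(|z|^\eps))$, and interior estimates control the derivatives. By \cite{KKS} this applies to properly embedded annular ends and to the ends of Alexandrov embedded surfaces of finite topology.
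\end{rem}

\begin{lemma}\label{lem:bounded}
At a Delaunay end of weight $w$ the holonomy of $d_\lambda$ has trace $-2\cos\pi a$. If $f$ and $\tilde f$ both have a Delaunay end of weight $w$ at a puncture and $a\notin\Z$, then every $g\in V_\lambda$ is bounded on this end.
\end{lemma}

\begin{proof}
The holonomies $H(t)$ around the end, based at $\zeta=t$, are conjugate to each other. They differ by $O(e^{-\eps t})$ from the holonomies $H^0(t)$ of $f^0$. This gives the trace.

If $a\notin\Z$, the two eigenlines of $H(t)$ are exponentially close to those of $H^0(t)$, which are periodic in $t$ and distinct. Let $\psi_\pm$ be parallel sections along $s=0$ which span the eigenlines of $H(t)$. The derivative of $\log|\psi_\pm|$ depends only on the line and on $\alpha_\lambda(\partial_t)$, so it differs from the corresponding quantity for $f^0$ by an integrable function. Thus
\[
\log|\psi_\pm|=\kappa_\pm t+O(1)\,,
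\]
where $\kappa_\pm$ depends only on $w$, $\lambda$ and the eigenvalue. The same holds for $\tilde\psi_\pm$, and $g\psi_\pm$ is a constant multiple of $\tilde\psi_\pm$. Hence $g$ is bounded on two uniformly transverse lines, and so is bounded along $s=0$. Since $\alpha_\lambda$ and $\tilde\alpha_\lambda$ are bounded, $g$ is bounded on the end.
\end{proof}

The next lemma is known for ends given by perturbed Delaunay potentials, see \cite{KRS}. We need it for all Delaunay ends.

\begin{lemma}\label{lem:ends}
A simple factor dressing takes a Delaunay end to a Delaunay end of the same weight.
\end{lemma}

\begin{proof}
We show that, along $s=0$, the line $L$ is exponentially close to an eigenline $L^0(t)$ of the matrix $D_\mu(t)$ of $f^0$. Note that $D_\mu\neq0$, because $y\ne0$.

Assume first that $a=a(\mu)$ is not a non--zero integer. Then $H^0(t)$ runs through a compact set of non--scalar matrices. A unit vector $v\in L$ is an eigenvector of $H(t)$, so $\det(v,H^0(t)v)=O(e^{-\eps t})$. This quadratic form in $v$ is a product of two linear forms whose kernels are the eigenlines of $D_\mu(t)$, and the claim follows.

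Now let $a$ be a non--zero integer. Then $x$ and $y$ are real and $wx>0$, so that either $w>0$, $x>0$ or $w<0$, $x<-1$. We work on $f^0$. Let $\psi$ be parallel along $s=0$ with $D_\mu\psi=i\nu\psi$, $\nu=\pm a/2$. Let $e$ be the unit vector with $\langle X\psi,\psi\rangle=i\langle X,e\rangle|\psi|^2$ for all $X\in\R^3$. For $X=\frac12\sigma+xf^0_t$ the eigenvalue equation gives $\langle X,e\rangle=\nu$ and $\langle f^0_s,e\rangle=0$. Since $|X|^2=\nu^2+y^2\rho^2$, we find
\[
e=\frac{\nu X\pm y\rho X^\perp}{\nu^2+y^2\rho^2}\,,
\]
where $\perp$ is the rotation by a right angle in the meridian plane. From \eqref{eq:alpha} and \eqref{eq:delaunay} we get
\[
(\log|\psi|)'=y\langle f^0_t,e\rangle=y\,\frac{\nu\bigl((x+\frac12)\rho^2+\frac w8\bigr)\pm\frac12y\rho\rho'}{\nu^2+y^2\rho^2}\,.
\]
The term with $\rho\rho'$ integrates to zero over a period $T$, and the other term has a fixed sign. Hence the parallel transport of $f^0$ over one period acts on $\CP^1$ as a loxodromic map. Its fixed points are the eigenlines of $D_\mu(0)$.

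The transport of $f$ from $lT$ to $(l+1)T$ differs from this map by $O(e^{-\eps l})$. There are two possibilities. Either the distance from $L(lT)$ to the repelling fixed point remains below a fixed multiple of this error. Or it grows geometrically until it has a definite size, and then $L(lT)$ converges exponentially to the attracting fixed point. In both cases the claim follows.

The bundle $L^0(t+is)=R_sL^0(t)$ is parallel for $f^0$. The differential equation for parallel lines shows that $\pi_L-\pi_{L^0}$ and all its derivatives are $O(e^{-\eps t})$ on the end. By \eqref{eq:dress} the same holds for $\hat f-\hat f^0$. Finally, $\hat f^0$ is a surface of revolution whose holonomy has the same trace as that of $f^0$. So it is a Delaunay surface of weight $w$.
\end{proof}

\section{Holonomy and simple factor dressing}

In this section $\chi(M)<0$, and $f,\tilde f:M\to\R^3$ have Delaunay ends at all punctures. The main step is to control the spaces $V_\lambda$ as $\lambda\to0$.

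\begin{prop}\label{prop:zero}
Assume that $f$ and $\tilde f$ have the same weight at each puncture, and that $V_\lambda\ne0$ for all $|\lambda|=1$. Then $\dim V_\lambda=1$ outside a discrete subset of $\C_*$. Moreover, there is a family $g_\lambda$, holomorphic in $\lambda\in\C$, with $0\ne g_\lambda\in V_\lambda$ for $\lambda\ne0$ and $\det g_0\ne0$.
\end{prop}

\begin{proof}
The holonomies are holomorphic in $\lambda$, so $V_\lambda$ has a constant dimension $m\geq1$ outside a discrete set $S\subset\C_*$. We add to $S$ the points where $a\in\Z$ for one of the ends. Choose a conformal metric on $M$ which equals $|d\zeta|^2$ on the ends. Let $\|\cdot\|$ be the $L^2$--norm for a weight which equals $e^{-t/2}$ on the ends, and let $\cX$ be the Hilbert space of maps $g:M\to\C^{2\times 2}$ with $\|g\|^2+\|dg\|^2<\infty$. The operators
\[
\cP_\lambda g=\lambda\,(dg+\tilde\alpha_\lambda g-g\alpha_\lambda)^{(1,0)}+(dg+\tilde\alpha_\lambda g-g\alpha_\lambda)^{(0,1)}
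\]
are bounded from $\cX$ to the weighted $L^2$--space of 1--forms, and they are polynomial in $\lambda\in\C$. By Lemma \ref{lem:bounded} we have $\ker\cP_\lambda=V_\lambda$ for $\lambda\in\C_*\setminus S$.

\emph{The operator $\cP_0$ has finite dimensional kernel and closed range.} Its $(0,1)$--part $\bar\partial_0$ is induced by the holomorphic structures $\bar\partial+\frac1{2i}\bar\partial f$ and $\bar\partial+\frac1{2i}\bar\partial\tilde f$ on the trivial $\C^2$ bundle. By \eqref{eq:cmc} the nilpotent endomorphism $f_z$ is holomorphic. Hence $E=\ker f_z$ is a holomorphic line bundle, and $\partial f$ is a nowhere vanishing holomorphic section of $K\otimes\Hom(\C^2/E,E)=KE^2$.

On an end, $f_\zeta$ is a holomorphic section of $E^2$ whose norm is bounded above and below. On the double cover of the end, its square root is therefore a holomorphic frame of $E$ with the same property. We complete it by a section of $E^\perp$ to a frame of determinant one, and do the same for $\tilde f$. In these frames $\bar\partial_0$ is $\partial_{\bar\zeta}$ plus a bounded, strictly triangular matrix acting on the four entries of $g$.

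Let $\varphi$ be a function with compact support on the double cover of the end, and write $e^{-t/4}\varphi=\sum v_l(t)e^{ils}$ with $l\in\frac12\Z$. The Fourier coefficients of $2e^{-t/4}\varphi_{\bar\zeta}$ are $v_l'+(\frac14-l)v_l$, so that $\|\varphi\|\le8\|\varphi_{\bar\zeta}\|$. Applying this to one entry after the other, we get $\|g\|\le c\|\bar\partial_0g\|$ for all $g$ with compact support in an end. A cut--off function and the interior elliptic estimate now give
\[
\|g\|_{\cX}\le c\,\bigl(\|\bar\partial_0g\|+\|g\|_{L^2(M_0)}\bigr)\,,\qquad g\in\cX\,,
\]
for a compact set $M_0\subset M$. The claim follows from Rellich's lemma.

\emph{The kernels extend holomorphically to $\lambda=0$.} Let $\cK=\ker\cP_0$, and let $Q$ be the orthogonal projection onto the range of $\cP_0$. For small $\lambda$, the kernel of $Q\cP_\lambda$ is the image of a holomorphic family of injections $\iota_\lambda:\cK\to\cX$, where $\iota_0$ is the inclusion. The maps $\cP_\lambda\iota_\lambda$ on the finite dimensional space $\cK$ have kernels of dimension $m$ for all but countably many small $\lambda$. By Cramer's rule, the holomorphic germs $v(\lambda)\in\cK$ with $\cP_\lambda\iota_\lambda v(\lambda)=0$ form a module of rank $m$ over the ring of convergent power series. If $\lambda v$ lies in this module, then so does $v$. A basis therefore gives holomorphic families $g^1_\lambda,\dots,g^m_\lambda\in\ker\cP_\lambda$ whose values at $\lambda=0$ are linearly independent. By ellipticity they are holomorphic as maps into the smooth functions on $M$.

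\emph{Every non--trivial linear combination $g_\lambda$ of these families has $\det g_0\ne0$.} The function $\det g_\lambda$ is constant on $M$ for $\lambda\neq0$, hence also for $\lambda=0$. Suppose that $\det g_0=0$. The equation $\cP_0g_0=0$ says that $g_0$ is holomorphic and that $\tilde f_zg_0=g_0f_z$. Where $g_0\ne0$, its kernel is invariant under $f_z$ and its image is invariant under $\tilde f_z$. So $g_0$ is a holomorphic section of $\Hom(\C^2/E,\tilde E)=E\tilde E$, and its square is a non--zero holomorphic section of $K^{-2}$.

On an end this square is $\varphi\,\partial_\zeta^2$, where $|\varphi|$ is comparable to $|g_0|^2$. Thus $\int|\varphi|e^{-t/2}\,dt\,ds<\infty$, and $\varphi$ is holomorphic at $z=0$. We obtain a non--zero holomorphic section of $K_{\bar M}(p_1+\dots+p_k)^{-2}$. This is impossible, because that bundle has degree $2\chi(M)<0$.

A quadratic form on $\C^m$ without non--trivial zeros exists only for $m=1$. Thus $\lambda\mapsto V_\lambda|_{p_0}$ extends to a holomorphic map $\C_*\to\mathbb P(\C^{2\times2})$, and $g^1_\lambda(p_0)$ extends this map to $\lambda=0$. We lift it to a nowhere vanishing holomorphic map $\C\to\C^{2\times2}$ and define $g_\lambda$ by parallel transport. Near $\lambda=0$ this is $g^1_\lambda$ multiplied by a holomorphic function without zeros.
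\end{proof}

\begin{theorem}\label{thm:main}
Let $\chi(M)<0$, and let $f,\tilde f:M\to\R^3$ be constant mean curvature surfaces with Delaunay ends. Then $H_\lambda$ is irreducible outside a discrete subset of $\C_*$. The surface $\tilde f$ is congruent to a surface obtained from $f$ by finitely many simple factor dressings if and only if
\[
\tr H_\lambda(\gamma)=\tr\tilde H_\lambda(\gamma)\qquad\text{for all }\gamma\in\pi_1(M,p_0),\ \lambda\in\C_*\,.
\]
\end{theorem}

\begin{proof}
Proposition \ref{prop:zero} for $\tilde f=f$ shows that, for all but finitely many $|\lambda|=1$, only scalars commute with the unitary representation $H_\lambda$. So the trace of some commutator is not identically $2$, which proves the first claim.

A simple factor dressing is a gauge transformation for $\lambda\ne\mu,\bar\mu^{-1}$, and so it preserves the traces. Conversely, assume that the traces agree. Then the weights agree by Lemma \ref{lem:bounded}, and for $|\lambda|=1$ the two unitary holonomies are equivalent. Let $g_\lambda$ be the family of Proposition \ref{prop:zero}. For $|\lambda|=1$ the endomorphism $g_\lambda^*g_\lambda$ is $d_\lambda$--parallel. Hence it is a scalar for all but finitely many such $\lambda$, and by continuity for all. Now Lemma \ref{lem:factor} applies.
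\end{proof}

To list the surfaces with given characters, let $\cO_\mu$ be the ring of holomorphic germs at $\mu\in\D_*$. A \emph{lattice} is a free $\cO_\mu$--module of rank two in the space of meromorphic $\C^2$--valued germs. We consider lattices up to multiplication by meromorphic functions. Two classes are \emph{neighbours} if they have representatives $\ell\subsetneq\ell'\subsetneq(\lambda-\mu)^{-1}\ell$. This makes the set of classes a tree in which the neighbours of each vertex are parametrized by $\CP^1$, see \cite[Chapter II]{Ser}. We denote by $\Lambda_\mu$ the set of classes which are invariant under the holonomy of $f$. It contains the \emph{standard} class $[\cO_\mu^2]$.

\begin{cor}\label{cor:lattices}
The congruence classes of surfaces $\tilde f:M\to\R^3$ with Delaunay ends and with the same characters as $f$ correspond bijectively to the choices of $\ell_\mu\in\Lambda_\mu$, $\mu\in\D_*$, such that all but finitely many $\ell_\mu$ are standard. The set $\Lambda_\mu$ has more than one element if and only if $H_\mu$ is reducible.
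\end{cor}

\begin{proof}
We assign to $\tilde f$ the classes $\ell_\mu=[g(p_0)^{-1}\cO_\mu^2]$, with $g$ as in Proposition \ref{prop:zero}. They are invariant. They are well defined, since $g$ is unique up to a scalar function. They are standard away from the finitely many zeros of $\det g$ in $\D_*$.

Suppose that two surfaces give the same classes. Then at each $\mu$ the family $g$ between these two surfaces is a scalar multiple of an invertible germ. Since $g_\mu\ne0$, we get $\det g_\mu\neq0$, and Lemma \ref{lem:factor} shows that the surfaces are congruent.

Conversely, let classes be given. Choose representatives $\ell_\mu\supset\cO_\mu^2$ such that $\ell_\mu/\cO^2_\mu$ is cyclic. If this quotient is non--zero, then
\[
\ell_\mu\cap(\lambda-\mu)^{-1}\cO_\mu^2=\cO_\mu^2+(\lambda-\mu)^{-1}L
\]
for an $H_\mu$--invariant line $L\subset\C^2$. For the simple factor of $L$, the right hand side is $r(p_0)^{-1}\cO_\mu^2$. We replace $f$ by $\hat f$, which has Delaunay ends by Lemma \ref{lem:ends}, and each lattice by its image under $r(p_0)$. This lowers the total length of the quotients by one, so after finitely many steps we reach the required surface. The displayed formula also proves the last statement, since every invariant line gives an invariant lattice in this way.
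\end{proof}

\section{Classification of trinoids}

A \emph{trinoid} is a constant mean curvature surface on $M=\CP^1\setminus\{0,1,\infty\}$ with three Delaunay ends. We denote the weights by $w_j$ and put
\[
a_j=\sqrt{1+w_jx}\,,\qquad c_j=-\cos\pi a_j\,.
\]
The holonomies around the ends satisfy $H_1H_2H_3=1$ and $\tr H_j=2c_j$. We recall the classical facts on such triples \cite{Gol}. The three traces determine the character. The representation is reducible exactly when
\begin{equation}\label{eq:Delta}
\Delta=1-c_1^2-c_2^2-c_3^2+2c_1c_2c_3=-4\prod_{\pm,\pm}\cos\frac{\pi(a_1\pm a_2\pm a_3)}2
\end{equation}
vanishes, and
\[
4\Delta=2-\tr(H_1H_2H_1^{-1}H_2^{-1})=\det(H_1H_2-H_2H_1)\,.
\]
If $c_j=\cos\theta_j$ with $\theta_j\in[0,\pi]$, then the character is that of a unitary representation if and only if $\Delta\ge0$. This is equivalent to the spherical triangle inequalities $\theta_1+\theta_2+\theta_3\le2\pi$ and $\theta_i\le\theta_j+\theta_k$. In particular, the weights of a trinoid satisfy $\Delta\geq0$ for $x\in[-1,0]$.

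\begin{lemma}\label{lem:ineq}
Let $w_1,w_2,w_3\in(-\infty,1]\setminus\{0\}$. Then $\Delta\ge0$ on $[-1,0]$ if and only if \eqref{eq:ineq} holds. In this case $w_j>-3$, and $\Delta>0$ on $(-1,0)$.
\end{lemma}

\begin{proof}
Put $v=-x\in[0,1]$, $b_j=|1-a_j|$, and let $\epsilon_j$ be the sign of $w_j$. The functions $b_j(v)$ are strictly increasing, and
\begin{equation}\label{eq:b}
c_j=\cos\pi b_j\,,\qquad n_j=\pi b_j(1)\,,\qquad |w_j|v=2b_j-\epsilon_jb_j^2\,.
\end{equation}
Assume that $\Delta\ge0$. Letting $v\to0$ in the triangle inequalities for the $\pi b_j$ gives those for the $|w_j|$. Suppose that the smallest weight is $w_1\le-3$. At $v=3/|w_1|$ we have $b_1=1$ and $b_2,b_3\in(0,1]$, which forces $b_2+b_3=1$. Then
\[
3=|w_1|v\le(|w_2|+|w_3|)v\le2+b_2^2+b_3^2<3\,,
\]
a contradiction. Thus all $w_j>-3$ and $b_j(1)\le1$, and $v=1$ gives the inequalities for the necksizes.

Conversely, \eqref{eq:ineq} implies $b_j\le1$, and $b_1+b_2+b_3<2$ for $v<1$. It remains to show that $\varphi=b_2+b_3-b_1$ is positive on $(0,1)$. We know that $\varphi(1)\ge0$. At a zero $v\in(0,1]$ of $\varphi$, \eqref{eq:b} gives
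\[
(|w_2|+|w_3|-|w_1|)v=\epsilon_1(b_2+b_3)^2-\epsilon_2b_2^2-\epsilon_3b_3^2\,.
\]
If $\epsilon_1=-1$, the right hand side is negative, so there is no such zero. If $\epsilon_1=1$, we use $2vb_j'=2b_j+\epsilon_jb_j^2/(1-\epsilon_jb_j)$ and find at each zero
\[
2v\varphi'\le\frac{b_2^2+b_3^2-b_1^2}{1-b_1}<0\,,
\]
where $\varphi'=-\infty$ if $b_1=1$. So $\varphi$ cannot return to zero from negative values, and it has no zero in $(0,1)$.
\end{proof}

The trinoid from which all others will be obtained comes from the hypergeometric equation
\begin{equation}\label{eq:hyp}
\psi''=xq\psi\,,\qquad q=\frac{w_3z^2+(w_2-w_1-w_3)z+w_1}{4z^2(z-1)^2}\,.
\end{equation}
Its local monodromies have trace $2c_j$. For a solution $\psi$, the row $(\lambda\psi',\psi)$ solves
\[
d\Phi=\Phi\xi\,,\qquad \xi=\begin{pmatrix}0&\lambda^{-1}\\ \lambda xq&0\end{pmatrix}dz\,.
\]
Conjugation by $J=\diag(\lambda^{1/2},\lambda^{-1/2})$ makes $\xi$ a function of $x$ alone. We call a trinoid \emph{hypergeometric} if, near every $\mu\in\D_*$, its holonomy is conjugate to that of $d+\xi$ by a holomorphic map into $\GL(2,\C)$. By Corollary \ref{cor:lattices} there is at most one for given weights, up to congruence.

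We use the Weierstrass type representation of \cite{DPW} on a circle $\cC=\{|\lambda|=e^{-\eta}\}$, $\eta>0$. A loop on $\cC$ is called \emph{unitary} if it extends holomorphically to $e^{-\eta}<|\lambda|<e^\eta$ with values in $\SU(2)$ on the unit circle. By \cite{McI}, each smooth loop $\Phi:\cC\to\SL(2,\C)$ factors uniquely, and smoothly in $\Phi$, as $\Phi=FB$. Here $F$ is unitary, $B$ extends holomorphically to the inside of $\cC$, and $B_0$ is upper triangular with positive diagonal. If $d\Phi=\Phi\xi$, then $F^{-1}dF=\lambda^{-1}\omega+\omega_0-\lambda\omega^*$, where $\omega$ is a strictly upper triangular $(1,0)$--form without zeros. It follows that
\begin{equation}\label{eq:sym}
f=-2\,(\partial_\theta F_{e^{i\theta}})F_1^{-1}\big|_{\theta=0}
\end{equation}
is a constant mean curvature surface. Its Gauss map is $\pm F_1\diag(i,-i)F_1^{-1}$, and $F_1F_\lambda^{-1}$ is a $d_\lambda$--parallel frame.

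\begin{prop}\label{prop:exist}
If \eqref{eq:ineq} holds, then there is a hypergeometric trinoid $f_0$ with weights $w_1,w_2,w_3$.
\end{prop}

\begin{proof}
Let $m_\lambda(\gamma)$ be the monodromy of the solution $\Phi$ with $\Phi(p_0)=1$. Then $m_\lambda=1+O((\lambda-1)^2)$. By Lemma \ref{lem:ineq}, for $\lambda\in S^1\setminus\{\pm1\}$ there is a unique positive Hermitian matrix $\beta_\lambda$ of trace one with $m_\lambda^*\beta_\lambda m_\lambda=\beta_\lambda$. By Cramer's rule it is a quotient of real analytic functions. As it is bounded, it is real analytic on $S^1$.

A non--negative real analytic function on $S^1$ is of the form $|\varphi|^2$ with $\varphi$ holomorphic near $S^1$. So we can write $\beta=C^*C$ with an upper triangular matrix $C$ which is meromorphic near $S^1$. Then $U=CmC^{-1}$ is unitary on $S^1$, and so has no poles there. From $\tr U=2+O((\lambda-1)^4)$ and unitarity we get $U=1+O((\lambda-1)^2)$.

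We choose $\eta$ so small that $C$ is holomorphic and invertible on $e^{-\eta}\le|\lambda|<1$. After multiplying one row by $\lambda$ if necessary, $\det C$ has a square root on $\cC$. From now on $\Phi$ is the solution with $\Phi(p_0)=C/\sqrt{\det C}$. Its monodromy $U$ is unitary, so $F$ has the same monodromy, and \eqref{eq:sym} defines a surface $f_0$ on $M$. The gauge from $d+\xi$ to $d_\lambda$ is $F_1F_\lambda^{-1}\Phi=F_1B$. Up to a scalar, it is holomorphic and invertible on $\D_*$. Thus it only remains to consider the ends.

Equation \eqref{eq:hyp} is invariant under M\"obius transformations when $\psi$ is treated as a $-\frac12$--density. At a puncture of weight $w\neq 0$ we choose a real M\"obius coordinate $z=e^{-\zeta}$ in which $z^2q=\frac w4+O(z^2)$. Then $\phi=(d\zeta/dz)^{1/2}\psi$ satisfies $\phi_{\zeta\zeta}=(\frac{a^2}4+xO(z^2))\phi$. Replacing the rows $(\lambda\psi',\psi)$ by $(\lambda\phi_\zeta,\phi)$ is a gauge which is holomorphic in $\lambda$ and diagonal at $\lambda=0$. It does not change $f_0$, and it changes the sign of the monodromy around the end.

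Since $w>-3$, we have $a_{\max}=\max_{S^1}|a|<2$. The eigenvalues of $\ad A$ for
\[
A=\begin{pmatrix}0&\lambda^{-1}\\ \lambda a^2/4&0\end{pmatrix}
\]
are $0$ and $\pm a$. So for small $\eta$ the Frobenius method gives, for $\lambda$ near $\cC$,
\[
\Phi=Ye^{\zeta A}P(z)\,,\qquad P=1+O(z^2)\,,
\]
with $P$ holomorphic in $z$ and $Y$ independent of $z$. Put $\Xi=YAY^{-1}$. The monodromy around the end is the unitary loop
\[
e^{2\pi i\Xi}=\cos\pi a+2i\,\frac{\sin\pi a}a\,\Xi\,.
\]
Hence, for small $\eta$, the loop $\Xi$ extends meromorphically to $e^{-\eta}\le|\lambda|\le e^\eta$, with poles at most on $S^1$. On $S^1$ it is Hermitian with eigenvalues $\pm a/2$, so it has no poles at all.

We factor $Ye^{\zeta A}=e^{\zeta\Xi}Y=F^0B^0$. As $e^{is\Xi}$ is unitary, $F^0(\zeta+is)=e^{is\Xi}F^0(\zeta)$ and $B^0$ is independent of $s$. So the surface $f^0$ given by $F^0$ is equivariant under a one--parameter group of rigid motions, whose rotation angle is $s$. The motion for $s=2\pi$ is the identity, because $e^{2\pi i\Xi}=-1+O((\lambda-1)^2)$. Thus $f^0$ is a surface of revolution. Its holonomy has trace $-2\cos\pi a$, so it is a Delaunay surface of weight $w$.

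Near $\cC$, the Hermitian part of the connection form $\alpha_\lambda$ of $f^0$ is bounded by $\eta$ times a constant depending only on $w$. Hence $F^0$ grows at most like $e^{O(\eta)t}$. The loops $(B^0)^{\pm1}$ then grow at most like $e^{(a_{\max}/2+o(1))t}$, where $o(1)\to0$ as $\eta\to0$. For small $\eta$ we conclude that
\begin{equation}\label{eq:error}
\Phi=F^0\bigl(1+B^0(P-1)(B^0)^{-1}\bigr)B^0\,,\qquad B^0(P-1)(B^0)^{-1}=O(e^{-\eps t})\,.
\end{equation}
This estimate holds for all $\lambda$--derivatives by Cauchy's formula. It holds for all derivatives in $t$ and $s$, because $(F^0)^{-1}dF^0$ is periodic. Therefore $F=F^0u$ with a unitary loop $u=1+O(e^{-\eps t})$, again with all derivatives. By \eqref{eq:sym}, $f_0$ has a Delaunay end with model $f^0$.
\end{proof}

We can now describe all trinoids.

\begin{theorem}\label{thm:trinoids}
A trinoid with weights $w_1,w_2,w_3\in(-\infty,1]\setminus\{0\}$ exists if and only if \eqref{eq:ineq} holds. In this case the trinoids with these weights are, up to congruence, exactly the surfaces obtained from the hypergeometric trinoid $f_0$ by finitely many simple factor dressings.

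More precisely, let $Z$ be the set of $\mu\in\D_*$ at which one of the numbers $a_1\pm a_2\pm a_3$ is an odd integer. Then $Z$ is infinite and discrete. The congruence classes of trinoids correspond bijectively to the choices of $\ell_\mu\in\Lambda_\mu$, $\mu\in Z$, such that all but finitely many $\ell_\mu$ are standard. If $\Delta$ vanishes to order $m$ at $\mu\in Z$, then:
\begin{enumerate}
\item if some $a_j(\mu)$ is not an integer, $\Lambda_\mu$ has $m+1$ elements;
\item if all $a_j(\mu)$ are integers and one of them is zero, $\Lambda_\mu$ has two elements;
\item if all $a_j(\mu)$ are non--zero integers, $\Lambda_\mu$ consists of a path with $m-3\geq1$ vertices and all neighbours of these vertices.
\end{enumerate}
\end{theorem}

\begin{proof}
The existence statement is Lemma \ref{lem:ineq} together with Proposition \ref{prop:exist}. Trinoids with the same weights have the same characters. So Theorem \ref{thm:main}, Lemma \ref{lem:ends} and Corollary \ref{cor:lattices} give the classification, where $Z$ is the zero set of $\Delta$ in $\D_*$. One of the functions $\pm a_1\pm a_2\pm a_3$ has a simple pole at $\sqrt x=\infty$ and therefore takes all large odd values. Thus $Z$ is infinite. To compute $\Lambda_\mu$ we write $\cO=\cO_\mu$ and $\delta=\lambda-\mu$. We may permute the ends.

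(1) We diagonalize $H_1$ over $\cO$, and denote by $b,c$ the off--diagonal entries of $H_2$. Then $\Delta$ is a unit times $bc$. The eigenvalues of $H_1$ are distinct at $\mu$, so the $H_1$--invariant classes are $[\cO\oplus\delta^l\cO]$, $l\in\Z$. Such a class is $H_2$--invariant exactly when $-\ord b\le l\le\ord c$.

(2) If $a_1(\mu)=0$, the square of $X=H_1-c_1$ is the scalar $-\sin^2\pi a_1$, which has a simple zero. So $\cO[X]$ is a discrete valuation ring, and the $X$--invariant lattices are the $X^l\cO^2$. They form two classes. Both are invariant, because $H_\mu$ is reducible.

(3) We have $c_j=\pm1+O(\delta^2)$. Since
\[
\Delta=(1-c_1^2)(1-c_2^2)-(c_3-c_1c_2)^2
\]
vanishes at $\mu$, also $c_3-c_1c_2=O(\delta^2)$. Hence the matrices $Y_j=(H_j-c_j)/\delta$, $j=1,2$, have squares which are units of $\cO$, and $\tr Y_1Y_2\in\cO$. In an eigenbasis of $Y_1$ the diagonal entries of $Y_2$ therefore lie in $\cO$. So does the product $bc$ of its off--diagonal entries, and $\Delta$ is a unit times $\delta^4bc$.

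The $Y_j$--invariant classes form a line in the tree. As in (1), the two lines meet in a path with $m-3$ vertices. The matrix $\diag(1,-1)\delta$ preserves the lattice spanned by $(1,\delta^{-l})$ and $(0,1)$ exactly when $l\le1$. Hence a class is invariant under $\delta Y_j$, that is under $H_j$, exactly when its distance from the line of $Y_j$ is at most one. In a tree, a vertex which has distance at most one from two intersecting lines has distance at most one from their intersection.
\end{proof}

If all zeros of $\Delta$ in $\D_*$ are simple, the trinoids thus correspond to the finite subsets of $Z$. Continuous families with fixed weights occur exactly in case (3).

\begin{example}
For equal weights $w\ne0$, the condition \eqref{eq:ineq} is $-\frac{16}9\le w\le\frac89$, and $\Delta=(1-c_1)^2(1+2c_1)$. There are two choices at each point of $\D_*$ where $\cos\pi a=\frac12$. At each point where $a\ge3$ is an odd integer we have $m=4$, and $\Lambda_\mu$ is the union of a point and a projective line.
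\end{example}

\section{Triunduloids}

We now assume that all ends are embedded, so that $w_j\in(0,1]$, and that \eqref{eq:ineq} holds. Since $w_j=2b_j-b_j^2$ with $b_j=n_j/\pi$ is a strictly concave function of the necksize, we have $w_i<w_j+w_k$. We put
\begin{equation}\label{eq:xstar}
x_*=-\frac{8\,(w_1+w_2-w_3)(w_2+w_3-w_1)(w_3+w_1-w_2)}{(w_1^2+w_2^2+w_3^2-2w_1w_2-2w_2w_3-2w_3w_1)^2}\,.
\end{equation}

\begin{lemma}\label{lem:real}
All zeros of $\Delta$, as a function of $x$, are real. The zero at $x=0$ has order four. The only negative zero is $x_*$, and it is simple. We have $x_*\le-1$, with equality if and only if equality holds in one of the inequalities for the necksizes.
\end{lemma}

\begin{proof}
The product formula for the cosine gives $\Delta=-4\prod m^{-8}p_m$, where $m$ runs through the positive odd integers and
\[
p_m=\prod_{\pm,\pm,\pm}(m\pm a_1\pm a_2\pm a_3)\,.
\]
This is a quartic polynomial in $x$. Its leading coefficient is the denominator in \eqref{eq:xstar}, which is non--zero because $\sqrt{w_i}<\sqrt{w_j}+\sqrt{w_k}$. On $[0,\infty)$ the function $a_1+a_2+a_3$ starts at $3$, the three functions $a_j+a_k-a_i$ start at $1$, and all four tend to $+\infty$. For $m\ge3$ this accounts for all four roots of $p_m$. For $m=1$, three factors vanish at $x=0$. The coefficient of $x^3$ is then seen to be the numerator in \eqref{eq:xstar}, so the fourth root is $x_*$. The last statement follows from Lemma \ref{lem:ineq}.
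\end{proof}

If $x_*<-1$, let $\mu_*\in(-1,0)$ be the point with $x(\mu_*)=x_*$. By Theorem \ref{thm:trinoids}, $\Lambda_{\mu_*}$ has two elements. So $f_0$ has exactly one simple factor dressing $f_*$ with parameter $\mu_*$. All other points of $Z$ lie in $(0,1)$.

A \emph{triunduloid} is a trinoid which is Alexandrov embedded, that is, which bounds a properly immersed three--manifold. We use the main theorem of \cite{GKS}. It states that the space of triunduloids with labelled ends, modulo rigid motions and with smooth convergence on compact sets, is homeomorphic to the space of triples of distinct labelled points in $S^2$ modulo rotations. The necksizes are the three spherical distances. In particular, there are two triunduloids with given weights if $x_*<-1$, and one if $x_*=-1$.

If the weights are multiplied by $\tau>0$, then $\Delta(x)$ becomes $\Delta(\tau x)$, and \eqref{eq:hyp} changes in the same way. At $x=-1/w_j$ we have $c_j=-1$ and so $\Delta\le0$, which shows that $-x_*w_j\leq 1$. Thus the weights $\tau w_j$ lie in $(0,1]$ and satisfy \eqref{eq:ineq} exactly for $0<\tau\le-x_*$. We first treat small $\tau$; compare \cite{Tra} for a related construction.

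\begin{lemma}\label{lem:small}
For small $\tau>0$, the hypergeometric trinoid with weights $\tau w_j$ is a triunduloid.
\end{lemma}

\begin{proof}
The map $z\mapsto-\overline{f_0(\bar z)}$ is a trinoid whose family of connections is the pull--back of $\overline{d_{\bar\lambda}}$ under $z\mapsto\bar z$. It is hypergeometric, because \eqref{eq:hyp} is real, and so it is congruent to $f_0$. Hence $z\mapsto\bar z$ is induced by the reflection in a plane, which contains the image of the real axis. Let $f_3$ be the signed distance of $f_0$ from this plane, and $N_3$ the component of $N$ orthogonal to it. Both vanish on the real axis. We show that $N_3$ has no other zeros.

We follow the proof of Proposition \ref{prop:exist} as $\tau\to0$. After conjugation by $J$, the monodromies around the ends are $1+\tau xX_j+O(\tau^2x^2)$, and $\beta$ is an analytic function of $\tau x$. Since $\Delta$ vanishes to order exactly four, $\det(X_1X_2-X_2X_1)\ne0$. So $X_1$ and $X_2$ have no common eigenline. The kernel of $\beta$ at $\tau x=0$ is invariant under the $X_j$, and is therefore trivial. Hence we can fix $\eta$ and choose $C$ to depend continuously on $\tau\in[0,\tau_0]$.

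For $\tau=0$, the loop $J\Phi J^{-1}$ does not depend on $\lambda$, and \eqref{eq:sym} is a conformal diffeomorphism from $\CP^1$ onto a round sphere. For this surface $N_3$ vanishes only on the real axis, and there to first order. So, on any fixed compact subset of $M$, the function $N_3$ has no other zeros if $\tau$ is small.

On an end $t\ge t_0$ we have $P=1+O(\tau z^2)$, and $Y$ is continuous in $\tau\in[0,\tau_0]$. The growth bounds for $F^0$ and $B^0$ are uniform in $\tau$, since the Delaunay surfaces have $\rho\le1$. Thus the error in \eqref{eq:error} is $O(\tau)$, uniformly for $t\ge t_0$. So is its $s$--derivative, because $B^0$ does not depend on $s$. Therefore $N-N^0$ and its $s$--derivative are $O(\tau)$, where $N^0$ is the Gauss map of $f^0$. The meridians $s=0,\pi$ of $f^0$ lie in the mirror plane, so that
\[
N_3=\pm\Bigl(\frac{h'}\rho+O(\tau)\Bigr)\sin s\,,\qquad \frac{h'}\rho=\rho+\frac{\tau w_j}{4\rho}\ge\sqrt{\tau w_j}\,.
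\]
For small $\tau$ this vanishes only for $s=0,\pi$.

We may now assume that $N_3<0$ on the upper half plane. There the function $f_3$ is bounded and superharmonic with boundary values zero, and hence is positive. The projection $f_0^{\parallel}$ of $f_0$ to the mirror plane is a local diffeomorphism on the upper half plane. Consider the map
\[
\{(z,v)\mid z\in M,\ \operatorname{Im}z\ge0,\ |v|\le f_3(z)\}\to\R^3\,,\qquad (z,v)\mapsto(f_0^\parallel(z),v)\,.
\]
It is proper, and its boundary is $f_0$. Near a real point the surface is the graph, over its tangent plane, of a function which is even in $v$ and strictly monotone for $v>0$. So the map is a local homeomorphism onto one side of the surface there as well. This is the required immersed three--manifold.
\end{proof}

\begin{theorem}\label{thm:triunduloids}
Let $w_1,w_2,w_3\in(0,1]$ satisfy \eqref{eq:ineq}. The triunduloids with these weights are the hypergeometric trinoid $f_0$ and, if $x_*<-1$, its simple factor dressing $f_*$ with parameter $\mu_*$.
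\end{theorem}

\begin{proof}
It suffices to show that, relative to $f_0$, a triunduloid has the standard class at every $\mu\in(0,1)$. It is then congruent to $f_0$ or $f_*$ by Corollary \ref{cor:lattices}, and the number of triunduloids shows that each of these occurs.

Call the weights \emph{generic} if no $a_j$ is an integer at a positive zero of $\Delta$. This depends only on the ratio $w_1:w_2:w_3$. A condition $a_j\in\Z$ together with a condition $a_1\pm a_2\pm a_3\in\Z$ defines countably many lines in the space of the $a_j$. So only countably many curves of ratios are excluded, and generic weights are dense.

For generic weights all positive zeros of $\Delta$ are simple, since two different factors in \eqref{eq:Delta} can vanish together only if some $a_j$ is an integer. As in case (1) of Theorem \ref{thm:trinoids}, at such a zero exactly one of the two eigenlines of $H_1$ is invariant. The corresponding eigenvalue distinguishes the two elements of $\Lambda_\mu$.

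Fix generic weights and a positive zero $x_0$ of $\Delta$. The triunduloids with weights $\tau w_j$, $0<\tau\le-x_*$, form a connected set, since the corresponding triples in $S^2$ form two arcs which meet at $\tau=-x_*$. Their holonomies at $x=x_0/\tau$ vary continuously, and the eigenvalues of $H_1$ there do not depend on $\tau$. So the eigenvalue of $H_1$ on the invariant line is the same for all these triunduloids. It is also independent of $\tau$ for the hypergeometric trinoids, because \eqref{eq:hyp} depends only on $\tau x$. By Lemma \ref{lem:small} the two values agree. This proves the claim for generic weights.

An arbitrary triunduloid is a limit of triunduloids with generic weights. Let $\mu\in Z\cap(0,1)$, and choose a small disc around $\mu$ whose closure contains no other point of $Z$. On this closed disc, the holonomies of the approximating triunduloids are conjugate to those of the corresponding connections $d+\xi$ by holomorphic maps into $\SL(2,\C)$. On the boundary circle the limiting representations are irreducible, so these maps converge there after a choice of signs. By the maximum principle they converge on the disc. Thus the class at $\mu$ is standard.
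\end{proof}

Since all points of $Z$ are real, Theorems \ref{thm:trinoids} and \ref{thm:triunduloids}, together with Remark \ref{rem:KKS}, can be stated in terms of the classical Darboux transformation.

\begin{cor}
Every constant mean curvature surface of genus zero with three properly embedded annular ends is obtained from a triunduloid by finitely many classical Darboux transformations, each followed by passing to the parallel surface. Two different triunduloids with the same necksizes are related by one such step.
\end{cor}

\begin{thebibliography}{BDLQ13}

\bibitem[BDLQ13]{BDLQ}
F.~E. Burstall, J.~F. Dorfmeister, K.~Leschke, and A.~Quintino.
Darboux transforms and simple factor dressing of constant mean curvature surfaces.
{\em Manuscripta Math.} 140 (2013), 213--236. arXiv:1009.5274.

\bibitem[DK05]{DK}
J.~Dorfmeister and M.~Kilian.
Dressing preserving the fundamental group.
{\em Diff. Geom. Appl.} 23 (2005), 176--204.

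\bibitem[DPW98]{DPW}
J.~Dorfmeister, F.~Pedit, and H.~Wu.
Weierstrass type representation of harmonic maps into symmetric spaces.
{\em Comm. Anal. Geom.} 6 (1998), 633--668.

\bibitem[DW08]{DW}
J.~Dorfmeister and H.~Wu.
Construction of constant mean curvature $n$--noids from holomorphic potentials.
{\em Math. Z.} 258 (2008), 773--803.

\bibitem[GKS03]{GKS}
K.~Gro\ss e-Brauckmann, R.~B. Kusner, and J.~M. Sullivan.
Triunduloids: embedded constant mean curvature surfaces with three ends and genus zero.
{\em J. Reine Angew. Math.} 564 (2003), 35--61.

\bibitem[Gol09]{Gol}
W.~M. Goldman.
Trace coordinates on Fricke spaces of some simple hyperbolic surfaces.
In {\em Handbook of Teichm\"uller theory II}, European Mathematical Society, 2009.

\bibitem[Hel13]{Hel1}
S.~Heller.
Higher genus minimal surfaces in $S^3$ and stable bundles.
{\em J. Reine Angew. Math.} 685 (2013), 105--122.

\bibitem[Hel14]{Hel2}
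S.~Heller.
A spectral curve approach to Lawson symmetric CMC surfaces of genus 2.
{\em Math. Ann.} 360 (2014), 607--652.

\bibitem[Hit90]{Hit}
N.~Hitchin.
Harmonic maps from a 2--torus to the 3--sphere.
{\em J. Differential Geom.} 31 (1990), 627--710.

\bibitem[KKS89]{KKS}
N.~Korevaar, R.~Kusner, and B.~Solomon.
The structure of complete embedded surfaces with constant mean curvature.
{\em J. Differential Geom.} 30 (1989), 465--503.

\bibitem[KRS08]{KRS}
M.~Kilian, W.~Rossman, and N.~Schmitt.
Delaunay ends of constant mean curvature surfaces.
{\em Compos. Math.} 144 (2008), 186--220.

\bibitem[KSS04]{KSS}
M.~Kilian, N.~Schmitt, and I.~Sterling.
Dressing CMC $n$--noids.
{\em Math. Z.} 246 (2004), 501--519.

\bibitem[McI94]{McI}
I.~McIntosh.
Global solutions of the elliptic 2D periodic Toda lattice.
{\em Nonlinearity} 7 (1994), 85--108.

\bibitem[Ser80]{Ser}
J.-P. Serre.
{\em Trees}. Springer, 1980.

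\bibitem[SKKR07]{SKKR}
N.~Schmitt, M.~Kilian, S.-P. Kobayashi, and W.~Rossman.
Unitarization of monodromy representations and constant mean curvature trinoids in 3--dimensional space forms.
{\em J. London Math. Soc.} 75 (2007), 563--581.

\bibitem[Tra20]{Tra}
M.~Traizet.
Construction of constant mean curvature $n$--noids using the DPW method.
{\em J. Reine Angew. Math.} 763 (2020), 223--249.

\bibitem[Uhl89]{Uhl}
K.~Uhlenbeck.
Harmonic maps into Lie groups (classical solutions of the chiral model).
{\em J. Differential Geom.} 30 (1989), 1--50.

\end{thebibliography}

\end{document}
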